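\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Symmetry breaking and exponentially many puckered states in amorphous graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations indicate that amorphous graphene with a given bond network can pucker in several ways, with similar energies and significant barriers. We prove that the number of such states grows exponentially with the number of atoms $N$. The result holds for a general class of valence force fields with bounded bond length, and for networks generated by random Stone--Wales rotations. Except with exponentially small probability, a single network has at least $e^{\alpha N}$ local minima, with $\alpha>0$, separated by barriers above any prescribed height. No dilution of the defects, applied tension or small bending rigidity is required. Exponentially many of the minima lie in an exponentially narrow energy window. For force fields of Keating type we also show that a flat structure is never metastable, and that every flat equilibrium of these networks has an extensive number of imaginary modes. The proof uses a rare local motif that is bistable in every environment, and gives no numerical value for $\alpha$.
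\end{abstract}

\section{Introduction}
\label{sec:intro}

A glass can come to rest in a great many arrangements of nearly equal energy. These local minima are its inherent structures, and Stillinger argued that, apart from permutations, $N$ atoms have about $\exp(\alpha N)$ of them \cite{stillinger}. In a covalent solid, part of this multiplicity comes from the choice of bond network. This paper concerns the multiplicity that remains once the network is fixed.

The usual argument is a thought experiment. Divide a sheet into blocks, suppose that each block can pucker up or down, and multiply the possibilities. The weak point is independence. The stress due to a local rearrangement in a sheet decays as $r^{-2}$, which is not summable, so the choices made in distant blocks might load a pucker until one of its states disappears. In a disordered sheet without tension, there need not even be a stable flat state about which to estimate this effect.

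For amorphous graphene ($\alpha$-G) and related sheets, the evidence has been largely numerical. Li \emph{et al.}\ traced puckering to pentagons \cite{pucker}. Li and Drabold then found three puckered basins with identical bonding in an 800-atom density functional model, along with imaginary modes of the flat structure \cite{li}. Plummer and Nelson argued from simulation and plate theory that a periodic array of $M$ dilations has of order $2^M$ buckled states \cite{plummer}. Katz, Krainov and Crespi realized all $2^{12}$ states of a graphene patch with twelve cones, and inferred an extensive entropy \cite{katz}. They also saw that inverting one cone changes the whole patch, and that many states are lost when the cones are close together. On the rigorous side, Ortner and Wang constructed stable equilibria with a given number of well separated point defects in a stable crystal \cite{ortner}. We know of no earlier proof of exponential multiplicity at fixed topology for a random network.

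Here we give such a proof for the force fields and random networks of Sec.~\ref{sec:models}. We identify a finite motif, made of five-, six- and seven-membered rings, that retains two states whatever the rest of the sheet does. A network with $M$ copies of it has at least $2^M$ inherent structures, and a random network has $M$ proportional to $N$. The use of a pattern that works in every environment follows the proof by Sumners and Whittington that long random polygons are knotted \cite{sumners}.

Section~\ref{sec:procedure} develops the estimates. The main results are Theorems~\ref{thm:count} and \ref{thm:random} in Sec.~\ref{sec:conf}. Normal modes are treated in Sec.~\ref{sec:modes}, and Sec.~\ref{sec:conclusion} summarizes the results and their limits.

\section{Models}
\label{sec:models}

A \emph{network} is a three-coordinated graph of $N$ atoms on a torus, dual to a triangulation. A \emph{configuration} $x$ places the atoms periodically in $\mathbb R^3$. The two cell vectors may be fixed, as in \cite{li}, or relaxed, which corresponds to zero tension.

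Lengths are measured in units of the ideal bond length. Let $r_1,r_2,r_3$ be the bond vectors at atom $i$, let $D_i$ be their sum, and let $G_i=(r_a\cdot r_b)$ be their Gram matrix. Ideal $sp^2$ bonding gives the matrix $G^*$ with diagonal entries $1$ and other entries $-1/2$. The energy is
\begin{equation}
\label{eq:energy}
E=\sum_i V_i,\qquad V_i=U(G_i)+\gamma|D_i|^2+\frac12\sum_{a=1}^3 f(|r_a|).
\end{equation}
The bending constant $\gamma>0$ is arbitrary.

The term $f\ge0$ expresses that an unbroken bond cannot be arbitrarily long, as in tethered membranes \cite{kantor}. It is continuous on $[0,\rho)$, vanishes up to some length greater than $1$, diverges at $\rho$, and is infinite from $\rho$ on. Both lengths may be as large as one likes.

The function $U$ describes stretching and angle bending. It is symmetric in the three bonds, and bounded and lower semicontinuous for bond lengths up to $\rho$. It extends smoothly to all symmetric matrices near $G^*$, and throughout its domain
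\begin{equation}
\label{eq:U}
U(G^*)=0,\qquad U(G)\ge k|G-G^*|^2
\end{equation}
for some $k>0$. Morse bonds with harmonic angles are one example. Another is the Keating form \cite{keating}
\begin{equation}
\label{eq:keating}
U=k_r\sum_a(|r_a|^2-1)^2+k_\theta\sum_{a<b}\left(r_a\cdot r_b+\tfrac12\right)^2,
\end{equation}
with any $k_r,k_\theta>0$. Together with the $\gamma$ term, this is the graphene force field of Lobo and Martins \cite{lobo}. As usual for such force fields, there is no contact repulsion between atoms that are far apart in the network.

\emph{Random networks} are made by bond switching in the manner of Wooten, Winer and Weaire \cite{www}. A Stone--Wales rotation flips one edge of the dual triangulation, and is allowed if it creates no loop or double edge. We start from a honeycomb of $L\times L$ unit cells and evolve it for a time $t_0>0$. Each allowed rotation occurs at a rate between two constants $0<\nu_-\le\nu_+$. Within these limits the rates may depend on time and on the entire current network, so that they can strongly favor low energy and follow an annealing schedule.

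Our motif is built from \emph{hoops}. A hoop is a cycle of atoms, each of which has its third bond either to the preceding hoop (a lower atom) or to the following hoop (an upper atom). A regular hoop of width $n$ alternates $n$ lower and $n$ upper atoms. A sequence of these is a zigzag $(n,0)$ nanotube. We label its atoms $(j,p)$, with $j$ the hoop and $p\in\mathbb Z/2n\mathbb Z$. The upper atoms have $j+p$ even and are bonded to $(j+1,p)$. A hoop with one extra upper or lower atom, placed between regular hoops, changes the width by one and creates a pentagon and a heptagon.

A \emph{bud} with parameters $n>6$ and $\Lambda>n^2+1$ consists of the following parts, in order:
\begin{enumerate}
\item a \emph{neck} of $2\lceil6\rho\rceil+1$ regular hoops of width $6$;
\item a section that widens to $n$;
\item a \emph{chamber} of regular hoops $-\Lambda\le j\le\Lambda$ of width $n$;
\item a section that narrows to $6$, closed by a hexagon surrounded by six pentagons.
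\end{enumerate}
Only the six lower atoms of the first hoop are bonded to the rest of the network. For example, a bud can replace one hexagon of graphene, which turns the six adjacent hexagons into heptagons.

The puckering of a bud is measured by the signed volume $h$ of the tetrahedron on the chamber atoms $(0,0)$, $(0,\lfloor n/2\rfloor)$, $(0,n)$ and $(n,0)$. It changes sign under reflection and vanishes in every flat configuration.

\section{Procedure}
\label{sec:procedure}

We minimize $E$ with the sign of every $h$ prescribed, and then show that no constraint is active. This device is familiar from Mather's variational construction of orbits \cite{mather}. We know nothing about the configuration outside a bud, so the estimates must hold for arbitrary loads. Three are needed. The first lets us join tube sections of any shape at bounded cost.

\begin{lemma}
\label{lem:bridge}
Let $q=\lceil n\rho\rceil$. Prescribe the shapes of hoops $0$ and $2q$ of an $(n,0)$ tube, with bonds shorter than $\rho$. After a translation of hoop $2q$, the intervening hoops can be placed so that every bond touching them has length at most $\max\{1,(1-1/q)\rho\}<\rho$.
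\end{lemma}

\begin{proof}
Put atom $p=0$ of both hoops at the origin, and call their positions $y_p$ and $y'_p$. All have norm at most $n\rho$. Place $(j,p)$ at $(1-j/q)y_p$ for $j\le q$, and at $(j/q-1)y'_p$ for $j\ge q$.
\end{proof}

All terms of Eq.~\ref{eq:energy} altered by such a bridge are then bounded, and they were nonnegative before. In particular, we can reflect the last hoop of a neck together with everything beyond it, and bridge the neck. Thus
\begin{equation}
\label{eq:flip}
\text{the sign of $h$ can be reversed at an energy cost of at most $W$,}
\end{equation}
where $W$ depends only on the force field, and not on $n$, $\Lambda$ or the surroundings.

The second estimate measures the energy of a tube above its perfect round shape. Local stability of zigzag tubes was proved for a related energy by Friedrich \emph{et al.}\ \cite{friedrich}. We need an inequality that holds for all deformations. From now on, all bonds have length at most $\rho$.

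\begin{lemma}
\label{lem:tube}
For large $n$, the $(n,0)$ tube has a round configuration $x^0$, with energy $e_0$ per atom, such that every configuration satisfies
\begin{equation}
\label{eq:hoop}
\sum_{i\in\mathrm{hoop}\ j}V_i\ \ge\ 2ne_0+\epsilon_j+\beta_j-\beta_{j-1}.
\end{equation}
Here $\epsilon_j\ge0$, $\beta_j$ and $\beta_{j-1}$ are continuous functions of hoop $j$ and the atoms bonded to it, and are invariant under isometries. If $\epsilon_j=0$, these atoms form a congruent copy of the corresponding part of $x^0$, and $\beta_j=\beta_{j-1}=0$.
\end{lemma}

\begin{proof}
Set $\phi=\pi/n$. Place $(j,p)$ on a cylinder at azimuth $p\phi$. Give the axial bonds length $u$, and give the bonds within a hoop an axial component $v$ and a transverse component $\ell$. All atoms then have the same Gram matrix, with entries $u^2$, $\ell^2+v^2$, $-uv$ and $v^2-\ell^2\cos\phi$.

At $\phi=0$, Eq.~\ref{eq:U} shows that $V=U+\gamma|D|^2$ has a nondegenerate minimum at $(u,v,\ell)=(1,1/2,\sqrt3/2)$. The implicit function theorem gives a critical point within $O(n^{-2})$ of it. This defines $x^0$ and its Gram matrix $G^0$.

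For large $n$,
\[
U(G)\ge U(G^0)+U'(G^0)\cdot(G-G^0)+\tfrac k2|G-G^0|^2 .
\]
In a small fixed ball about $G^*$ this holds because the Hessian of $U$ is at least $k$. Outside the ball it follows from Eq.~\ref{eq:U}, since $G^0\to G^*$ and $U(G^0),U'(G^0)\to0$. As $|D|^2$ is linear in $G$ and $f\ge0$, we obtain
\begin{equation}
\label{eq:site}
V_i\ge e_0+\omega(G_i)-\omega(G^0)+\tfrac k2|G_i-G^0|^2,
\qquad \omega(G)=V'(G^0)\cdot G.
\end{equation}

Let $r_0$ be the axial bond of an atom and $r_\pm$ its hoop bonds. By symmetry,
\[
\omega=c_1|r_0|^2+2c_2\,r_0\cdot(r_++r_-)+\mu|r_++r_-|^2+c_3|r_+-r_-|^2 .
\]
On the cylindrical family this equals
\[
c_1u^2-4c_2uv+4\mu v^2+4\ell^2\left[\mu\sin^2(\phi/2)+c_3\cos^2(\phi/2)\right].
\]
By the chain rule, this expression is stationary at $x^0$. The three stationarity conditions fix $c_1,c_2,c_3$ and give
\begin{equation}
\label{eq:omega}
\omega=\mu\left(|r_++r_-+wr_0|^2-\tan^2(\phi/2)\,|r_+-r_-|^2\right),
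\qquad \omega(G^0)=0.
\end{equation}
Here $w=2v/u=1+O(n^{-2})$, and $\mu\to\gamma>0$.

For $-n/2<m\le n/2$, put $\theta_m=m\phi$ and $\lambda_m=2-2\cos\theta_m$. Let $a_j$ and $b_j$ be the sums $n^{-1/2}\sum_p x(j,p)e^{-ip\theta_m}$ over the upper and the lower atoms of hoop $j$, with the index $m$ suppressed. On these two sets of atoms, the transforms of $r_++r_-+wr_0$ are $-(\lambda_ma_j+P_j)$ and $-(\lambda_mb_j+Q_j)$, where
\begin{align*}
P_j&=2\cos\theta_m\,(a_j-b_j)+w(a_j-b_{j+1}),\\
Q_j&=2\cos\theta_m\,(b_j-a_j)+w(b_j-a_{j-1}).
\end{align*}
The transforms of $r_+-r_-$ are $2i\sin\theta_m\,b_j$ and $2i\sin\theta_m\,a_j$.

Now sum Eq.~\ref{eq:site} over the hoop. Parseval's identity and
$2\,\mathrm{Re}\,\bar a\cdot(a-b)=|a-b|^2+|a|^2-|b|^2$ give Eq.~\ref{eq:hoop}, with
\begin{align}
\beta_j={}&\mu w\sum_m\lambda_m\left(|a_j|^2-|b_{j+1}|^2\right),\nonumber\\
\epsilon_j={}&\frac k2\sum_{i\in\mathrm{hoop}\ j}|G_i-G^0|^2
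+\mu\sum_m\left[\kappa_m(|a_j|^2+|b_j|^2)+|P_j|^2+|Q_j|^2\right]\nonumber\\
&+\mu\sum_m\lambda_m\left[4\cos\theta_m|a_j-b_j|^2+w|a_j-b_{j+1}|^2+w|b_j-a_{j-1}|^2\right].
\label{eq:eps}
\end{align}
Here
\[
\kappa_m=4\sin^2\theta_m\left[\tan^2(\theta_m/2)-\tan^2(\phi/2)\right].
\]
This vanishes for $|m|\le1$ and is at least $\frac34\lambda_m^2$ otherwise. Since $\cos\theta_m\ge0$, every term of $\epsilon_j$ is nonnegative.

Finally, suppose that $\epsilon_j=0$. The amplitudes $a_{j-1},b_j,a_j,b_{j+1}$ then vanish for $|m|\ge2$ and are equal for $|m|=1$. For $m=0$ they satisfy
\[
w(b_{j+1}-a_j)=2(a_j-b_j)=w(b_j-a_{j-1}).
\]
So $\beta_j=\beta_{j-1}=0$, and the atoms form an affine image of $x^0$. The affine map is an isometry, because $G_i=G^0$ and the three bonds at an atom of $x^0$ span $\mathbb R^3$.
\end{proof}

By compactness, $|\beta_j|\le C(n)$. For the same reason, at fixed $n$, a small $\epsilon_j$ forces hoop $j$ and the atoms bonded to it to be close to a congruent copy of $x^0$.

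The third estimate says that flattening a wide tube is expensive.

\begin{lemma}
\label{lem:wide}
Given $K>0$, for all sufficiently large $n$ the bound $\sum_{|j|\le n^2}\epsilon_j\le K$ implies $h\ne0$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $n\to\infty$. Give each atom its coordinate $\xi=(s,z)$ in the ideal flat honeycomb, scaled by $1/n$, so that $s$ has period $\sqrt3$. The maps $X_n(\xi)=[x-x(0,0)]/n$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly to a map $X:\mathbb R^2\to\mathbb R^3$ that is periodic in $s$. We identify $X$ in three steps.

\emph{Step 1: $X$ is an isometric immersion of class $W^{2,2}_{\rm loc}$.}
For $|m|=1$ we have $|a_j|,|b_j|\le Cn^{3/2}$ and $\lambda_m\le Cn^{-2}$. Equation~\ref{eq:eps} controls the remaining parts of $\lambda_ma_j+P_j$ and $\lambda_mb_j+Q_j$. Since $w=1+O(n^{-2})$,
\[
\sum_{i\in\mathrm{hoop}\ j}|D_i|^2\le C(\epsilon_j+1/n).
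\]
A bounded range of $z$ contains $O(n)$ hoops, so $\sum|D_i|^2$ is bounded on it.

The honeycomb graph Laplacian $\mathcal L$ satisfies $\mathcal Lx=-D$. Both of its eigenvalues at a wave vector $\mathbf q$ in the Brillouin zone are at least $c|\mathbf q|^2$. Hence, for a primitive translation $S$ and a finitely supported $y$,
\begin{equation}
\label{eq:H2}
\langle(S-1)y,\mathcal L(S-1)y\rangle\le C\|\mathcal Ly\|^2 .
\end{equation}
Take $y=\chi(z)[x-x(0,0)]$ with $\chi$ a smooth cutoff. Differences of $\chi$ along bonds are $O(1/n)$, and $\mathcal L\chi=O(n^{-2})$. Thus $\mathcal Ly=-\chi D+O(1/n)$ on $O(n^2)$ atoms, and the right side of Eq.~\ref{eq:H2} is bounded.

Where $\chi=1$, the left side sums the squared changes of the bond vectors under $S$. The three bond vectors at the upper atoms, interpolated linearly in $\xi$, are therefore bounded in $W^{1,2}_{\rm loc}$. By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ to fields in $W^{1,2}_{\rm loc}$.

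The sum of the three bond vectors tends to zero, and their pairwise differences are difference quotients of $X_n$ on one sublattice. Their limits are consequently the derivatives of $X$ along the three ideal bond directions. Since $\sum|G_i-G^0|^2\le2K/k$, these derivatives have Gram matrix $G^*$. This proves the claim.

\emph{Step 2: $X$ is a cylinder.}
We use Pakzad's theorem \cite{pakzad}: a $W^{2,2}$ isometric immersion of a disc into $\mathbb R^3$ is $C^1$, and every point lies either in a neighborhood or on a full chord on which its gradient is constant. The conclusion we draw is the analogue of the Hartman--Nirenberg theorem for smooth surfaces \cite{hartman}.

A periodic isometric immersion is not affine, so $\nabla X$ fails to be locally constant at some point $\xi_0$. Taking larger and larger discs gives a whole line through $\xi_0$ on which $\nabla X$ is constant. Thus $X(\xi_0+td)=X(\xi_0)+te$ for all real $t$, with unit vectors $d$ and $e$. Since $X$ is 1-Lipschitz,
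\[
\left|e\cdot[X(\xi)-X(\xi_0)]-t\right|\le|\xi-\xi_0-td| .
\]
Letting $t\to\pm\infty$ gives $e\cdot[X(\xi)-X(\xi_0)]=d\cdot(\xi-\xi_0)$. Periodicity forces $d$ to be axial, and we choose it along $+z$. The unit vector $\partial_zX$ then equals $e$ everywhere. Hence $X=\Gamma(s)+ze$, where $\Gamma$ is a closed unit-speed curve in a plane normal to $e$.

\emph{Step 3: the cylinder is round.}
Fix $m$ with $|m|\ge2$, and fix $R>0$. Uniformly for $|j|\le Rn$, the amplitude $n^{-3/2}a_j$ converges to the Fourier coefficient $\hat\Gamma_m$. Since $\kappa_m\ge cn^{-4}$, Eq.~\ref{eq:eps} gives $K\ge c'R|\hat\Gamma_m|^2$. As $R$ is arbitrary, $\hat\Gamma_m=0$. A unit-speed curve with only first harmonics is a circle.

The four atoms defining $h$ therefore converge, after scaling, to three distinct points of a circle and a point off its plane. So $h/n^3$ has a nonzero limit, which contradicts $h=0$.
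\end{proof}

\section{Discussion}
\label{sec:discuss}

We first show that a bud must pucker, then count the resulting conformations, and finally examine the normal modes of the flat structure.

\subsection{Symmetry Breaking}

By a \emph{rearrangement} of a bud we mean a displacement of its atoms that leaves the first hoop, the rest of the network and the cell unchanged. The reversal in Eq.~\ref{eq:flip} is a rearrangement.

\begin{theorem}
\label{thm:lock}
For every $K>0$ there is a bud with the following property. In any network containing it, and any finite-energy configuration with $h=0$, some rearrangement of the bud lowers the energy by more than $K$.
\end{theorem}

\begin{proof}
Choose $n$ from Lemma~\ref{lem:wide} with $K+1$ in place of $K$. Suppose that no rearrangement lowers the energy of $x$ by more than $K$. We show that $h\neq0$ once $\Lambda$ exceeds a value independent of $x$ and of the network.

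First replace the interior of the chamber by a perfect tube, joined to hoops $\pm\Lambda$ by two bridges from Lemma~\ref{lem:bridge}. Hoop $\Lambda$ and everything beyond it are only translated. The new interior costs at most $e_0$ per atom plus $C(n)$, and the energy of the two end hoops rises by at most $C(n)$. For the original interior we sum Eq.~\ref{eq:hoop}, in which the $\beta_j$ telescope. The comparison gives
\[
\sum_{|j|<\Lambda}\epsilon_j\le K+C(n).
\]
There are therefore hoops $j_1<-n^2$ and $j_2>n^2$ with $\epsilon_{j_1},\epsilon_{j_2}=O(1/\Lambda)$. Together with the atoms bonded to them, they are within $o(1)$ of $g_1x^0$ and $g_2x^0$, for some isometries $g_1$ and $g_2$ that may include reflections. Here $o(1)$ refers to $\Lambda\to\infty$ and is uniform in $x$. Also, $\beta_{j_1-1}$ and $\beta_{j_2}$ are $o(1)$.

Now make a second comparison, again starting from $x$. Keep everything up to hoop $j_1$. Place the hoops strictly between $j_1$ and $j_2$ at $g_1x^0$. Apply $g_1g_2^{-1}$ to hoop $j_2$ and everything beyond it. Atoms outside hoops $j_1,\dots,j_2$ keep their energies. Atoms inside have energy $e_0$, except in the four hoops at the two seams, where they have $e_0+o(1)$.

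By Eq.~\ref{eq:hoop}, the energy has fallen by at least $\sum_{j=j_1}^{j_2}\epsilon_j-o(1)$. For large $\Lambda$ it follows that $\sum_{|j|\le n^2}\epsilon_j\le K+1$, and Lemma~\ref{lem:wide} gives $h\ne0$.
\end{proof}

Physically, the far end of the chamber is free, so no load applied at the neck can hold the middle of a long chamber flat. The threshold $K$ is set by the wide chamber, while the cost $W$ of reversal is set by the narrow neck. We can therefore make $K$ much larger than $W$.

\subsection{Conformational Fluctuations}
\label{sec:conf}

Fix a barrier height $\Delta>0$, and take the bud of Theorem~\ref{thm:lock} with $K=W+\Delta$. If the cell is fixed, we assume that the network has some configuration of finite energy in it. For a relaxed cell this is automatic.

\begin{theorem}
\label{thm:count}
Let a network contain $M$ disjoint copies of this bud, with signed volumes $h_1,\dots,h_M$. For every $\sigma\in\{\pm1\}^M$ there is a local minimum $x_\sigma$ of $E$ with $\sigma_ah_a>0$ for all $a$. Their energies $E_\sigma$ have the following properties.
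\begin{enumerate}
\item If $\sigma\ne\sigma'$, every continuous path from $x_\sigma$ to $x_{\sigma'}$ rises above $\max(E_\sigma,E_{\sigma'})+\Delta$.
\item If $\sigma$ and $\sigma'$ differ in $r$ places, then $|E_\sigma-E_{\sigma'}|\le rW$.
\item The smallest $E_\sigma$ is the ground state energy of the network.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal S_\sigma$ be the closed set on which $\sigma_ah_a\ge0$ for all $a$. By Eq.~\ref{eq:flip}, it contains a configuration of finite energy. Bond lengths are bounded and $E$ is lower semicontinuous, so $E$ attains its minimum $E_\sigma$ on $\mathcal S_\sigma$ at some $x_\sigma$.

Suppose that $x\in\mathcal S_\sigma$ has finite energy and $h_a=0$ for some $a$. Rearrange bud $a$ by Theorem~\ref{thm:lock}, gaining more than $W+\Delta$. If $h_a$ now has the wrong sign, reverse it at a cost of at most $W$. No other bud has moved, so the result lies in $\mathcal S_\sigma$. Hence
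\begin{equation}
\label{eq:barrier}
E(x)>E_\sigma+\Delta .
\end{equation}
In particular, no $h_a$ vanishes at $x_\sigma$. So $x_\sigma$ is an interior point of $\mathcal S_\sigma$, and is a local minimum with respect to all degrees of freedom.

On a path from $x_\sigma$ to $x_{\sigma'}$, Eq.~\ref{eq:barrier} applies at the first point where some $h_a$ vanishes. The same holds from the other end, which proves the first property. The second follows by applying Eq.~\ref{eq:flip} to $r$ buds. The third holds because the sets $\mathcal S_\sigma$ cover configuration space.
\end{proof}

Nothing is assumed here about the density or arrangement of the other defects. The rest of the sheet may change shape completely between $x_\sigma$ and $x_{\sigma'}$. It remains to show that buds occur.

\begin{theorem}
\label{thm:random}
Fix the force field, $\Delta$, $t_0$ and $\nu_\pm$. There is $c>0$ such that, for large $N$ and with probability at least $1-e^{-cN}$, the random network of Sec.~\ref{sec:models} contains at least $cN$ disjoint buds. It then has at least $e^{\alpha N}$ inherent structures, with $\alpha=c\ln2>0$, mutually separated by barriers higher than $\Delta$. This holds for a relaxed cell and for every fixed cell that admits finite energy.
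\end{theorem}

\begin{proof}
We use two classical results on edge flips. Lawson showed that any straight-line triangulation of a finite planar point set can be flipped to a Delaunay triangulation \cite{lawson}. Wagner's reduction to a normal form shows that any two simple triangulations of a triangle with equally many interior vertices are connected by interior flips, up to relabeling those vertices \cite{wagner}.

The dual of a bud is a simple triangulation of a hexagon. Enclose it in a triangle and triangulate the gap. Let $b$ be the number of interior vertices of the result.

In the triangular lattice, the triangle with lattice coordinates $(1,0)$, $(0,1)$ and $(b+1,b+1)$ has exactly $b$ interior lattice points, and none on its sides other than its corners. Take a lattice hexagon containing it, and extend its three sides to a triangulation of all lattice points of the hexagon. The lattice itself is the unique Delaunay triangulation, so by Lawson's theorem flips lead from the lattice to this triangulation. By Wagner's theorem, further flips inside the triangle produce the bud. Thus a fixed finite sequence of allowed rotations inside the hexagon creates a bud.

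Add one layer of triangles around the hexagon and call the result a block. The initial network contains at least $c_0N$ disjoint blocks. Realize the dynamics by giving each bond an independent Poisson clock of rate $\nu_+$, with an independent mark, uniform in $[0,\nu_+]$, at each tick. A bond keeps its clock when it rotates. An allowed rotation occurs at a tick if the mark is below its current rate.

Consider the event that, during $[0,t_0]$, the clocks of a block tick in exactly the required sequence, all with marks below $\nu_-$, and otherwise stay silent. It has a probability $p>0$ independent of $N$. On this event the block ends with a bud, since the frozen outer layer shields the hexagon from rotations elsewhere. The events for different blocks are independent. By the Chernoff bound, at least $pc_0N/2$ of them occur, except with probability at most $e^{-pc_0N/8}$. Theorem~\ref{thm:count} completes the proof.
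\end{proof}

These theorems also describe the neighborhood of the amorphous ground state. For any $0<\eta\le1/2$, at least $\binom{M}{\lfloor\eta M\rfloor}$ of the minima lie within $\eta WM$ of the ground state. Their number is thus exponential at every positive excess energy per atom. Moreover, all $2^M$ energies lie in an interval of length $WM$. Subdividing it shows that at least $2^{M/2-1}$ minima have \emph{total} energies within $2^{-M/2}WM$ of one another, although the barriers between them all exceed $\Delta$.

\subsection{Classical Normal Modes}
\label{sec:modes}

Suppose now that $U$ is a smooth convex function of $G$, as in Eq.~\ref{eq:keating}, and that $f$ is a smooth convex function of the squared bond length below $\rho^2$. We hold the cell fixed. A flat equilibrium is a planar configuration of finite energy in which all forces vanish.

The first part of the next theorem applies a convexity argument known from rigidity theory \cite{connelly} and low-rank semidefinite programming \cite{burer}. The second part combines it with Theorem~\ref{thm:lock}.

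\begin{theorem}
\label{thm:modes}
In any network, a flat equilibrium either is a global minimum of $E$ or has an imaginary out-of-plane mode. If the network contains $M$ disjoint buds as in Theorem~\ref{thm:count}, every flat equilibrium has at least $M$ such modes.
\end{theorem}

\begin{proof}
Write $E(x)=F(G(x))$, where $G(x)$ lists all the Gram matrices and $F$ is convex. At a flat equilibrium $x$, define the quadratic form $\Omega(y)=F'(G(x))\cdot G(y)$. It is the sum of one and the same scalar form evaluated on the three Cartesian components of $y$. For any periodic displacement $y$, convexity gives
\begin{equation}
\label{eq:convex}
E(x+y)\ge E(x)+\Omega(x+y)-\Omega(x)=E(x)+\Omega(y).
\end{equation}
The cross term vanishes because it is the first variation of $E$.

For a displacement $\zeta$ normal to the plane, $G(x+\zeta)=G(x)+G(\zeta)$, so
\[
E(x+\zeta)=E(x)+\Omega(\zeta)+O(|\zeta|^4).
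\]
The scalar form is therefore the harmonic energy of out-of-plane motion. If there is no imaginary out-of-plane mode, then $\Omega\ge0$, and Eq.~\ref{eq:convex} makes $x$ a global minimum.

In a flat configuration every $h_a$ vanishes. Theorem~\ref{thm:lock} then supplies a rearrangement of bud $a$ that lowers the energy. By Eq.~\ref{eq:convex}, one of its Cartesian components $\zeta_a$ has $\Omega(\zeta_a)<0$. No term $V_i$ involves displaced atoms from two different buds. Hence $\Omega$ is negative definite on the $M$-dimensional span of the $\zeta_a$, and the min--max principle gives $M$ imaginary frequencies.
\end{proof}

Li and Drabold described their flat structure as a very shallow basin \cite{li}. For the convex force fields considered here, a flat structure that can lower its energy has no barrier at all. For the random networks of Theorem~\ref{thm:random}, it has at least $cN$ imaginary modes, however large the bending constant and however the cell is stretched.

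\section{Conclusion}
\label{sec:conclusion}

We have proved that a random model of $\alpha$-G has, with probability tending to one, exponentially many inherent structures at fixed topology. They can be chosen nearly degenerate and separated by barriers of any prescribed height. The result covers all force fields of the form in Eq.~\ref{eq:energy}, dense as well as dilute disorder, and fixed as well as relaxed cells. For force fields of Keating type, every flat equilibrium is a saddle with an extensive number of imaginary modes.

The results have several limits. They concern classical force fields without contact repulsion, and we have not shown that the minima are free of self-contact. The size of a bud comes from a compactness argument, and buds are far too large and rare to be expected in an 800-atom model. Our lower bound establishes that $\alpha$ is positive, but its actual value is presumably set by more common puckers. Theorems~\ref{thm:count} and \ref{thm:modes} apply to networks with only five-, six- and seven-membered rings, whereas Theorem~\ref{thm:random} needs other ring sizes to be permitted, at a rate that may be arbitrarily small. Finally, we do not decide whether the continuum of states reported within a single basin \cite{li} consists of true minima.

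\end{document}
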